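\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\dR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Left-definite elliptic operators]
{The inverse spectral problem for left-definite elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $JA$ be a left-definite second order elliptic operator on a complete
manifold of dimension at least two, with a weight that changes sign along a
hypersurface. The coefficients are anisotropic and may jump across this
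hypersurface, and the weight may vanish there. It is shown that the spectral
function of $JA$, observed on an arbitrarily small open set where the weight is
positive and only on a half-line $(\Lambda,\infty)$, determines the manifold,
the hypersurface and the coefficients up to a Liouville transformation. In
particular it determines the negative spectrum of $JA$ and the definite operator
$A$. This extends the theorem of Belishev and Kurylev to indefinite weights, for
which the associated wave equation is of mixed type. The distance to the
hypersurface is identified as the exact decay rate of the spectral function on
the negative half-axis.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the inverse spectral problem for the elliptic differential
expression
\begin{equation}\label{tau}
\tau=\frac1r\bigl(-\Div p\nabla+q\bigr)
\end{equation}
on a connected manifold $M$ of dimension $n\ge2$, for instance on $\dR^n$. The
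weight $r$ changes its sign along a hypersurface $\Sigma$, the \emph{turning
set}. Replacing $r$ by $|r|$ gives a selfadjoint operator $A$ in
$L^2_{|r|}(M)$. With $J$ the multiplication by $\sgn r$, the operator that
belongs to \eqref{tau} is $JA$. We work in the \emph{left-definite} case
$\min\sigma(A)>0$.

Much of the theory of indefinite weights describes $JA$ in terms of $A$. On the
line, Behrndt, M\"ows and Trunk \cite{BMT} compared the numbers of eigenvalues
of the two operators in gaps of the essential spectrum; for elliptic operators
see \cite{Be}. The converse question is what the spectral data of $JA$ say about
$A$ and $J$. In one dimension it has been answered by Belishev \cite{B1},
Bennewitz, Brown and Weikard \cite{BBW}, Eckhardt \cite{E}, and Eckhardt and
Kostenko \cite{EK}. In several dimensions it is Gel'fand's inverse problem. For
\emph{positive} weights Belishev and Kurylev \cite{BK} solved it by the boundary
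control method \cite{B2,KKL}, which in the smooth category rests on Tataru's
theorem \cite{T}. Their result has been extended to metrics with jumps
\cite{KiK}, to complete manifolds \cite{HLOS,SS}, and to data from which
finitely many eigenvalues are missing \cite{I,KK}. A solution of the anisotropic
Calder\'on problem has recently been announced in \cite{O}. It concerns zero
frequency data for smooth metrics on compact manifolds of dimension at least
three, and it is not used below. We know of no earlier result which recovers an
unknown geometry from the spectral data of an indefinite problem with $n\ge2$.

Our main result, Theorem~\ref{main}, is the following. Let $U$ be any nonempty
open set on which $r>0$, and let $\Lambda\in\dR$. Then
\begin{quote}
\emph{the spectral function of $JA$, restricted to $U$ and to
$(\Lambda,\infty)$, determines $M$, $\Sigma$, $A$ and $J$ up to a Liouville
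transformation.}
\end{quote}
The manifold need not be compact, the spectrum need not be discrete, the
coefficients may jump across $\Sigma$, and $r$ may vanish on $\Sigma$. No
information on the negative spectrum is required, although it is this part of
the spectrum that lives on the region $r<0$. A second result,
Proposition~\ref{distance}, expresses the distance to $\Sigma$ by the spectral
function.

The boundary control method sends waves from $U$ through the whole manifold. For
\eqref{tau} this is impossible: the wave equation is elliptic where $r<0$, and
a solution ceases to exist when it reaches $\Sigma$. If $r$ vanishes on $\Sigma$
there is a second obstacle. The speed of propagation along $\Sigma$ is then
infinite, so waves produced on $\Sigma$ cannot be localized. We keep two ideas
of the method, approximate controllability and continuation from one subdomain
to the next (cf.\ \cite{KKL,KiK}), and apply them to a unitary operator between
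the energy spaces of two problems with the same data. Waves are used only in thin
collars, with $r$ replaced by $-r$ where necessary. A commutator identity takes
the place of localization and of geometric optics.

Section~2 introduces the operators and collects the geometric and analytic
tools. Section~3 studies the spectral function and shows that its part on
$(\Lambda,\infty)$ determines the rest. The main result is proved in Section~4.
Section~5 contains examples and comments on the hypotheses.

\section{Preliminaries on definite and indefinite elliptic operators}

Let $M$ be a connected smooth manifold without boundary, $\dim M=n\ge2$. A smooth
reference metric defines $dx$, $\nabla$ and $\Div$. The functions $q$ and $r$
are real, and $p$ is a field of real symmetric matrices. The first standing
assumption is the following.
\begin{itemize}
\item[(I)] There is a smooth hypersurface $\Sigma$, closed as a subset of $M$
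and possibly empty or disconnected, such that $r\ne0$ off $\Sigma$ and $r$ has
opposite signs on the two sides of $\Sigma$. The coefficients are smooth, and
$p$ is positive definite, up to $\Sigma$ from either side. On each side of each
component $\Gamma$ of $\Sigma$ one has $|r|=\rho^\alpha b$, where $\rho$ is a
defining function of $\Gamma$, $\alpha\in\{0,1,2,\dots\}$, and $b$ is smooth and
positive up to $\Gamma$. If $\Gamma$ is not compact, then $\alpha=0$ on both
sides.
\end{itemize}
Put $M_\pm=\{x\notin\Sigma:\pm r(x)>0\}$, and equip $M\setminus\Sigma$ with the
metric $g=|r|p^{-1}$. All lengths, distances and geodesics refer to $g$. We
write
\[
(u,v)=\int u\bar v\,|r|\,dx,\qquad [u,v]=\int u\bar v\,r\,dx,\qquad
\fa[u,v]=\int\bigl(\langle p\nabla u,\nabla v\rangle+qu\bar v\bigr)dx ,
\]
$\|u\|^2=(u,u)$ and $\fa[u]=\fa[u,u]$. The second assumption combines
left-definiteness with completeness at infinity.
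\begin{itemize}
\item[(II)] There is $\varepsilon>0$ with $\fa[u]\ge\varepsilon\|u\|^2$ for all
$u\in C_0^\infty(M)$. Every curve of finite length in $M\setminus\Sigma$ is
relatively compact in $M$.
\end{itemize}

Let $\cH$ be the completion of $C_0^\infty(M)$ with respect to $\fa$. It embeds
continuously in $H^1_{\rm loc}(M)$. Indeed, take smooth functions with
$\chi^2+\tilde\chi^2=1$, where $\chi$ has compact support and is constant near
each component of $\Sigma$ on which $r$ vanishes from some side. Then
$\fa[\chi u]\le\fa[u]+C\|u\|^2$. Rellich's theorem gives
$\|\chi u\|_{L^2}^2\le\delta\|\nabla(\chi u)\|_{L^2}^2+C_\delta\|u\|^2$ for
every $\delta>0$, and so $\|\chi u\|_{H^1}^2\le C\fa[u]$. It follows that $\fa$
is closable in $L^2_{|r|}(M)$, and that $\cH$ is a space of functions which
contains all compactly supported $H^1$-functions. The selfadjoint operator
associated with the closed form is $A$, and $A\ge\varepsilon$.

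The identity
\[
\fa[Ku,v]=[u,v],\qquad u,v\in\cH,
\]
defines a bounded injective selfadjoint operator $K$ in $(\cH,\fa)$. Its inverse
$T$ is the part of $JA$ in $\cH$. Let $E$ be the spectral measure of $T$. Every
$f\in C_0^\infty(M\setminus\Sigma)$ belongs to the domains of all powers of $T$,
and $Tf=\tau f$. We put
\[
\mu_f(\Delta)=\fa[E(\Delta)f],\qquad \Delta\subset\dR\ \text{a Borel set}.
\]
The family of the measures $\mu_f$, $f\in C_0^\infty(U)$, is the \emph{spectral
function of $JA$ on $U$}. These measures vanish on $(-\varepsilon,\varepsilon)$,
and
\begin{equation}\label{moments}
\fa[f]=\int d\mu_f,\qquad [f,f]=\int\lambda^{-1}\,d\mu_f .
\end{equation}

For $x\notin\Sigma$ let $\varrho(x)\in(0,\infty]$ be the infimum of the lengths
of the curves from $x$ to $\Sigma$. By (II), geodesics starting at $x$ exist up
to the length $\varrho(x)$. By the Hopf--Rinow argument, the closed balls about
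$x$ of smaller radius are compact in $M\setminus\Sigma$. If $\alpha>0$ the metric
degenerates on $\Sigma$, but normal coordinates still exist.

\begin{lemma}\label{normal}
On each side of a component $\Gamma$ of $\Sigma$ there are coordinates $(s,y)$,
$s>0$, $y\in\Gamma$, with the following properties. They are defined on a collar
of $\Gamma$ if $\Gamma$ is compact, and near each point of $\Gamma$ otherwise.
\begin{itemize}
\item[(i)] $s=\varrho$, and the curves $y=\mathrm{const}$ are the gradient lines
of $s$, with unit speed.
\item[(ii)] With $z=s^{2/(\alpha+2)}$, the pair $(z,y)$ is a smooth coordinate
system up to $\Gamma$, in which $(0,y)$ is the point $y$.
\item[(iii)] If $dy$ is a smooth positive density on $\Gamma$, then
\[
|r|\,dx=m^2\,ds\,dy,\qquad m=s^\beta\omega(z,y),\qquad
\beta=\frac{\alpha}{2\alpha+4},
\]
where $\omega$ is smooth and positive up to $z=0$.
\end{itemize}
\end{lemma}

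\begin{proof}
For $\alpha=0$ these are the usual boundary normal coordinates. Let $\alpha>0$,
so that $\Gamma$ is compact. In boundary normal coordinates $(\rho,x')$ of the
metric $p^{-1}$, the geodesics of $g$ are the trajectories on the surface
$\xi_\rho^2+|\xi'|^2=\rho^\alpha b$. Put $\xi'=\rho^{\alpha/2}\eta$ and
$w=(b-|\eta|^2)^{1/2}$, so that $\xi_\rho=\rho^{\alpha/2}w$. With $\rho$ as the
parameter, Hamilton's equations are satisfied by any solution of
\[
x'(\rho)=y-\int_0^\rho\partial_\eta w\,d\tilde\rho,\qquad
\eta(\rho)=\rho^{-\alpha/2}\int_0^\rho\tilde\rho^{\,\alpha/2}\,
\partial_{x'}w\,d\tilde\rho .
\]
The substitution $\rho=\delta t$, $0\le t\le1$, turns this into a fixed point
problem in $C[0,1]$. It depends smoothly on $(\delta,y)$, and both integrals
carry the factor $\delta$. The implicit function theorem at $\delta=0$ gives a
unique solution near $(y,0)$. Evaluating at $t=1$, we see that $x'$ and $\eta$
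are smooth functions of $(\rho,y)$ up to $\rho=0$.

The length of the trajectory is
$s=\int_0^\rho\tilde\rho^{\,\alpha/2}\,b\,w^{-1}d\tilde\rho$. This is
$\rho^{1+\alpha/2}$ times a smooth positive function, which proves (ii) and
(iii). The quantity $\partial_ys-\xi'\cdot\partial_yx'$ is constant along
trajectories and tends to zero with $\rho$. Hence
$ds=\xi_\rho\,d\rho+\xi'\,dx'$, so the trajectories are the gradient lines of
$s$ and $|ds|_g=1$. On a smaller collar this gives $s=\varrho$.
\end{proof}

A \emph{wave} on an interval $I$ is a function $u\in C^\infty(I;\cH)$ with
$Ku''+u=0$. It is a weak solution on $I\times M$ of the equation of mixed type
\begin{equation}\label{wave}
r\,\partial_t^2u-\Div p\nabla u+qu=0 .
\end{equation}
For bounded $\Delta$ the function $E(\Delta)u$ solves an ordinary differential
equation with the bounded coefficient $TE(\Delta)$. Hence, if $u(0)=f$ and
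$u'(0)=0$,
\begin{equation}\label{cos}
E(\Delta)u(t)=\cos\bigl(t\sqrt T\bigr)E(\Delta)f .
\end{equation}
For the same reason, if $K_0$ is any bounded selfadjoint operator in a Hilbert
space, then
\begin{equation}\label{unique}
K_0w''+w=0,\quad w(0)=w'(0)=0\qquad\text{imply}\qquad w=0 .
\end{equation}

We use the following unique continuation theorem of Tataru \cite{T},
Robbiano and Zuily \cite{RZ}, and H\"ormander \cite{H}.

\begin{theorem}\label{uc}
Let $p,q,r$ be smooth and real on an open set $O$, with $p$ positive definite.
Let $u$ be a smooth solution of \eqref{wave} on $I\times O$, where
$I=(-\theta,\theta)$.
\begin{itemize}
\item[(i)] Let $S\subset O$ be a smooth hypersurface. If $u$ vanishes on one side
of $I\times S$, then it vanishes near $I\times S$. No condition on the sign or
the zeros of $r$ is needed.
\item[(ii)] Let $r>0$, and let $u=0$ on $I\times B$ with $B$ open. Then
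$u(t,x)=0$ whenever $x$ is joined to $B$ by a curve in $O$ of length less than
$\theta-|t|$.
\end{itemize}
\end{theorem}

In (i) the coefficients do not depend on $t$, the principal symbol is a real
quadratic form which is definite in the spatial directions, and $I\times S$ is
noncharacteristic; see \cite[Section~1.2]{LL} for this case of the general
theorem. For (ii) see also \cite{KKL}.

By elliptic regularity, weak solutions in $C^\infty(I;H^1_{\rm loc})$ of an
equation \eqref{wave} with smooth coefficients are smooth. Statement (i)
therefore applies to waves also for $S\subset\Sigma$: a wave which vanishes on
one side of $\Sigma$ solves the equation whose coefficients are smooth
extensions of those on the other side.

\section{The measures $\mu_f$}

Throughout this section (I) and (II) are assumed. Let $f\in C_0^\infty(M_+)$. On
$M_+$ the equation \eqref{wave} is hyperbolic, with unit speed in the metric
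$g$. For $|t|<\min_{\supp f}\varrho$ the Cauchy problem with data $(f,0)$
therefore has a smooth solution $u_f(t)$ with compact support in $M_+$, and
$u_f$ is a wave. By \eqref{cos},
\begin{equation}\label{decay}
\frac14\int_{-\infty}^0e^{2|t|\sqrt{|\lambda|}}\,d\mu_f\le\fa[u_f(t)],\qquad
\int\cos\bigl(t\sqrt\lambda\bigr)\,d\mu_f=\fa[u_f(t),f].
\end{equation}
The decay expressed by the first formula is exact.

\begin{proposition}\label{distance}
For $0\ne f\in C_0^\infty(M_+)$,
\[
\sup\Bigl\{\theta\ge0:\int_{-\infty}^0e^{2\theta\sqrt{|\lambda|}}\,d\mu_f<\infty
\Bigr\}=\min_{\supp f}\varrho .
\]
The same holds for $f\in C_0^\infty(M_-)$ with the integral over $(0,\infty)$.
\end{proposition}

\begin{proof}
The inequality $\ge$ follows from \eqref{decay}. Suppose that the integral is
finite for some $\theta>0$. All moments of $\mu_f$ are finite, so
$u(t)=\cos(t\sqrt T)f$ is a wave on $I=(-\theta,\theta)$. For small $|t|$ it
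equals $u_f(t)$ and vanishes on $M_-$. On $I\times M_-$ the equation
\eqref{wave} is elliptic, so $u=0$ there by elliptic unique continuation. By
Theorem~\ref{uc}~(i), $u$ vanishes near $I\times\Sigma$. By
Theorem~\ref{uc}~(ii), $f=u(0)$ vanishes at all points of $M_+$ with
$\varrho<\theta$. This proves the inequality $\le$. For the last assertion
replace $r$ by $-r$.
\end{proof}

Now consider two problems satisfying (I) and (II), distinguished by the index
$j=1,2$. A \emph{common set} is a nonempty manifold $U$ which is identified with
an open subset of $M_{1,+}$ and with an open subset of $M_{2,+}$. The
coefficients are not assumed to agree on $U$.

\begin{proposition}\label{half}
Let $U$ be a common set and $\Lambda\in\dR$. If $\mu_{1,f}=\mu_{2,f}$ on
$(\Lambda,\infty)$ for all $f\in C_0^\infty(U)$, then $\mu_{1,f}=\mu_{2,f}$ on
$\dR$ for all these $f$.
\end{proposition}

\begin{proof}
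We first show that the two equations agree on $U$. Let
$U'\Subset U''\Subset U$. By \eqref{decay} and the energy estimate for $u_h$,
\[
\int_{(-\infty,\Lambda]}(1+\lambda^2)\,d\mu_{j,h}\le C\|h\|_{H^1}^2,\qquad
h\in C_0^\infty(U'').
\]
A parametrix of $\tau_j$ decomposes $f\in C_0^\infty(U')$ as $f=\tau_jh+h_0$,
with $h,h_0\in C_0^\infty(U'')$ and
$\|h\|_{H^1}+\|h_0\|_{H^1}\le C\|f\|_{H^{-1}}$. Since
$d\mu_{j,\tau_jh}=\lambda^2d\mu_{j,h}$, we obtain
$\mu_{j,f}((-\infty,\Lambda])\le C\|f\|_{H^{-1}}^2$. By \eqref{moments} and the
hypothesis,
\[
\bigl|\fa_1[f]-\fa_2[f]\bigr|+\bigl|[f,f]_1-[f,f]_2\bigr|
\le C\|f\|_{H^{-1}}^2 .
\]
Insert $f=e^{ikx_1}\chi$, with $\chi$ supported in a coordinate patch. Both
differences are polynomials in $k$ that tend to zero as $k\to\infty$, so they
vanish at $k=0$. The forms are local. Hence $\fa_1=\fa_2$ and
$[\cdot,\cdot]_1=[\cdot,\cdot]_2$ on $C_0^\infty(U)$, and $\tau_1=\tau_2$ on $U$.

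Fix $f\in C_0^\infty(U)$. The measure $\nu=\mu_{1,f}-\mu_{2,f}$ is supported in
$(-\infty,\Lambda]$. For small $|t|$ the wave $u_f(t)$ is supported in $U$ and is
the same for both problems. By \eqref{decay}, the function
$\int\cos(t\sqrt\lambda)\,d\nu$ is holomorphic in a strip
$|\operatorname{Re}t|<\theta$ and vanishes for small real $t$. So it vanishes on
the imaginary axis:
\[
\int\cosh\bigl(\xi\sqrt\lambda\bigr)\,d\nu(\lambda)=0,\qquad\xi\in\dR .
\]
Multiply by $e^{-\xi^2/4a}$ and integrate over $\xi$. This gives
$\int e^{a\lambda}d\nu=0$ for all $a>0$, and therefore $\nu=0$.
\end{proof}

\begin{proposition}\label{cyclic}
Let $U\subset M\setminus\Sigma$ be open and nonempty. Then the vectors
$E(\Delta)f$, $f\in C_0^\infty(U)$, span a dense subspace of $\cH$.
\end{proposition}

\begin{proof}
Let $v$ be orthogonal to these vectors, and let $\Delta$ be bounded. The wave
$w(t)=\cos(t\sqrt T)E(\Delta)v$ is entire in $t$. For $f\in C_0^\infty(U)$ we have
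$[w(t),f]=\fa[Kw(t),f]=0$, so $w=0$ on $\dR\times U$.

Let $O$ be the largest open set with $w=0$ on $\dR\times O$. By analyticity in
$t$, a point $x$ lies in $O$ as soon as $w$ vanishes near $(0,x)$.
Theorem~\ref{uc}~(i), applied to small spheres, shows that $O$ contains every
component of $M\setminus\Sigma$ which it meets. Applied to $\Sigma$, it shows
that $O$ contains the boundary of such a component. Hence $O=M$ and
$E(\Delta)v=0$. As $\Delta$ was arbitrary, $v=0$.
\end{proof}

\section{Determination of the operator by its spectral function}

Two problems with a common set $U$ are called \emph{Liouville equivalent over
$U$} if there are a homeomorphism $\Phi:M_1\to M_2$ and a continuous function
$\kappa>0$ on $M_1$ with the following properties. On each of the two sets
$\overline{M_{1,\pm}}$ the function $\kappa$ is smooth and $\Phi$ is a
diffeomorphism onto $\overline{M_{2,\pm}}$. On $U$ one has $\Phi=\mathrm{id}$
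and $\kappa=1$. Finally,
\[
Sv=\kappa\cdot(v\circ\Phi)
\]
is a unitary operator from $L^2_{|r_2|}(M_2)$ onto $L^2_{|r_1|}(M_1)$ with
$SA_2=A_1S$ and $SJ_2=J_1S$.

We can now state the main result.

\begin{theorem}\label{main}
Let two problems satisfy {\rm(I)} and {\rm(II)}, and let $U$ be a common set.
The following are equivalent.
\begin{itemize}
\item[(i)] There is $\Lambda\in\dR$ such that $\mu_{1,f}=\mu_{2,f}$ on
$(\Lambda,\infty)$ for all $f\in C_0^\infty(U)$.
\item[(ii)] $\mu_{1,f}=\mu_{2,f}$ on $\dR$ for all $f\in C_0^\infty(U)$.
\item[(iii)] The two problems are Liouville equivalent over $U$.
\end{itemize}
In this case $\Phi(\Sigma_1)=\Sigma_2$ and $\Phi^*g_2=g_1$.
\end{theorem}

Replacing $r$ by $-r$ gives the same statement for a set on which the weights
are negative, with a half-line $(-\infty,\Lambda)$.

\begin{corollary}
The spectral function of $JA$ on $U\subset M_+$, restricted to any half-line
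$(\Lambda,\infty)$, determines $A$ and $JA$ up to unitary equivalence. In
particular it determines their essential spectra and their eigenvalues in every
gap.
\end{corollary}

If (iii) holds, then $S$ is also unitary from $\cH_2$ onto $\cH_1$, intertwines
$K_2$ and $K_1$, and fixes $C_0^\infty(U)$. This gives (ii), and (i) is
equivalent to (ii) by Proposition~\ref{half}. For the rest of the section we
assume (ii).

By polarization and Proposition~\ref{cyclic}, the assignment
$E_1(\Delta)f\mapsto E_2(\Delta)f$ extends to a unitary operator
$W:\cH_1\to\cH_2$ with $WK_1=K_2W$. Thus
\begin{equation}\label{W}
\fa_2[Wu,Wv]=\fa_1[u,v],\qquad [Wu,Wv]_2=[u,v]_1,\qquad u,v\in\cH_1 .
\end{equation}
We have to prove that $W$ is a Liouville transformation.

Call an open set $V\subset M_1\setminus\Sigma_1$ \emph{matched} if there are a
diffeomorphism $\Phi$ of $V$ onto an open subset of $M_2\setminus\Sigma_2$ and a
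smooth function $\kappa>0$ on $V$ such that, on $V$,
\begin{equation}\label{matched}
u=\kappa\cdot(Wu)\circ\Phi\quad\text{for all }u\in\cH_1,\qquad
\Phi^*(r_2\,dx)=\kappa^2r_1\,dx .
\end{equation}
This notion is symmetric in the two problems, and it is not affected if both
weights are replaced by their negatives. Since $Wf=f$ for $f\in C_0^\infty(U)$,
it follows from \eqref{W} that $U$ is matched, with $\Phi=\mathrm{id}$ and
$\kappa=1$.

\begin{lemma}\label{maximal}
There is a largest matched set $V_1$. On it, $\Phi$ preserves the sign of the
weight, $\Phi^*g_2=g_1$ and $\varrho_2\circ\Phi=\varrho_1$.
\end{lemma}

\begin{proof}
Let $Wu$ run through $C_0^\infty(M_2)$ in \eqref{matched}. This shows that
$\Phi$ and $\kappa$ are uniquely determined at each point. The same holds for
$\Phi^{-1}$. Hence the union of all matched sets is matched. The sign is
preserved by the second part of \eqref{matched}.

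For $f\in C_0^\infty(V_1)$ let $\tilde f=(f/\kappa)\circ\Phi^{-1}$, extended by
zero. By \eqref{matched} and \eqref{W},
\[
[Wu,\tilde f]_2=[u,f]_1=[Wu,Wf]_2\qquad\text{for all }u\in\cH_1,
\]
so $Wf=\tilde f$. The principal parts in $\fa_2[\tilde f]=\fa_1[f]$ give
$\Phi^*g_2=g_1$. Also $\mu_{2,\tilde f}=\mu_{1,f}$. Apply
Proposition~\ref{distance} and shrink $\supp f$ to a point to get
$\varrho_2\circ\Phi=\varrho_1$.
\end{proof}

The next lemma is the central step. It continues \eqref{matched} across a
hypersurface, whether or not the weight changes sign there.

\begin{lemma}\label{collar}
Let $D_1\subset V_1$ and $D_2=\Phi(D_1)$. Suppose that $D_1$ and $D_2$ are both
small geodesic balls, or are both components of $M_j\setminus\Sigma_j$. Suppose
that $\Phi$ extends to a diffeomorphism $\overline{D_1}\to\overline{D_2}$ and
$\kappa$ to a smooth positive function on $\overline{D_1}$. Identify the
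boundaries by $\Phi$, and let $\Gamma$ be one of their components. In both
manifolds let $(s,y)$ be normal coordinates on the \emph{outer} side of
$\Gamma$, the side away from $D_j$.

Then each point of $\Gamma$ has a neighbourhood $F\subset\Gamma$ such that
$(0,\delta)\times F$ is matched for some $\delta>0$, with $\Phi(s,y)=(s,y)$. On
this set $\Phi$ and $\kappa$ are smooth up to $\Gamma$, where they take the same
values as from $D_1$. If $\Gamma$ is compact, one can take $F=\Gamma$ and any
$\delta$ for which $\{0<s\le\delta\}$ is a normal collar in both manifolds.
\end{lemma}

\begin{proof}
The two weights have the same sign on the outer side, and we may assume that it
is positive. Let $d_j$ denote the distance measured along curves on the outer
side. If $\Gamma$ is compact, put $G=\Gamma$ and $\delta_0=\delta$. Otherwise
$\alpha=0$ in both problems, and we take for $G$ a relatively compact disc about
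the given point and for $\delta_0$ a small number. In both cases
\[
C_j=\{x\text{ on the outer side}:d_j(x,G)<\delta_0\}
\]
has compact closure, and this closure meets $\Sigma_j$ at most in $\Gamma$. Let
$B_j$ be the positive selfadjoint operator in $L^2_{|r_j|}(C_j)$ associated with
$\fa_j$ on $H^1_0(C_j)$. Below, $G'$ is either $G$ or, if $\Gamma$ is not compact,
a smaller disc in $G$.

\smallskip
\emph{Step 1. $W$ preserves the waves sent into $C_j$.}
Let $h\in C_0^\infty((0,\infty)\times G')$, and put $h_1=h$ and $h_2=h/\kappa$.
We solve \eqref{wave} in $C_j$ with zero initial data and Dirichlet data $h_j$.
Omitting the index $j$, choose an extension
$\tilde h\in C_0^\infty((0,\infty)\times(C\cup G'))$ of the Dirichlet data.
Define $N(t)\in H^1_0(C)$ by
\[
\fa[N,v]=-(\tilde h'',v)-\fa[\tilde h,v],\qquad v\in H^1_0(C),
\]
with all integrals over $C$. The solution is $u^h=\tilde h+w$, where
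\[
w(t)=N(t)-\int_0^tB^{-1/2}\sin\bigl((t-t')B^{1/2}\bigr)N''(t')\,dt' .
\]
It is a smooth function of $t$ with values in $H^1(C)$. By finite speed of
propagation, $u^h(t)$ is supported in $\{d(\cdot,G')<t\}$ for $t<\delta_0$. If
$\alpha>0$, the energy estimate behind this is needed only on
$\{s>t-t_0\}$, $t>t_0$, where $t_0>0$ is so small that $h=0$ for $t\le 2t_0$.
There the equation is nondegenerate.

Choose an extension $e\in C_0^\infty((0,\infty)\times(D_1\cup G'))$ of $h$.
Continue $u_1^h$ by $e$ on $D_1$, continue $u_2^h$ by $(e/\kappa)\circ\Phi^{-1}$
on $D_2$, and put both equal to zero elsewhere. Then
$u_j^h\in C^\infty([0,\delta_0);\cH_j)$, and
\begin{equation}\label{outer}
[\partial_t^2u_j^h,v]_j+\fa_j[u_j^h,v]=0\quad\text{for all }
v\in\cH_j^0:=\{v\in\cH_j:v=0\text{ on }D_j\}.
\end{equation}
By \eqref{matched}, $W\cH_1^0=\cH_2^0$, and the difference $Wu_1^h-u_2^h$ takes
values in $\cH_2^0$. By \eqref{W} it satisfies \eqref{outer} with $j=2$, and its
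initial data vanish. Apply \eqref{unique} to the compression of $K_2$ to
$\cH_2^0$. We obtain
\begin{equation}\label{Wwave}
Wu_1^h(t)=u_2^h(t),\qquad 0\le t<\delta_0 .
\end{equation}

\smallskip
\emph{Step 2. For $0<\theta<\delta_0$ the functions $u^h(\theta)|_C$ are dense in
$L^2_{|r|}(\{d(\cdot,G')<\theta\})$.}
Let $\phi$ in this space be orthogonal to all of them, and put
$\psi(t)=B^{-1/2}\sin(tB^{1/2})\phi$. Test the equation for $w$ with
$\psi(\theta-t)$ and integrate by parts in $t$. For every
$\tilde h\in C_0^\infty((0,\theta)\times(C\cup G'))$ this gives
\[
0=(u^h(\theta),\phi)=-\int_0^\theta\Bigl((\tilde h''(t),\psi(\theta-t))
+\fa[\tilde h(t),\psi(\theta-t)]\Bigr)dt .
\]
Extend $\psi$ by zero across $G'$, and extend the coefficients of the outer side
smoothly. The last formula says that $\psi$ solves \eqref{wave} across $G'$ for
$0<t<\theta$. Since $\psi$ is odd in $t$, the same is true for $-\theta<t<0$. It
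remains true across $t=0$, because $r\,\partial_t\psi$ and
$(-\Div p\nabla+q)\psi$ are continuous functions of $t$ with values in
$H^{-1}_{\rm loc}$.

Mollify $\psi$ in $t$, apply Theorem~\ref{uc}~(i) and then (ii), and remove the
mollification. It follows that $\psi(t,x)=0$ for $|t|+d(x,G')<\theta$. Hence
$\phi=\psi'(0)=0$.

\smallskip
\emph{Step 3. A unitary operator between the collars.}
Let $v\in\cH_1$. By \eqref{W} and \eqref{Wwave},
$[v,u_1^h(\theta)]_1=[Wv,u_2^h(\theta)]_2$. The contributions of $D_1$ and $D_2$
to the two sides agree by \eqref{matched}. Therefore
\[
(v,u_1^h(\theta))_{C_1}=(Wv,u_2^h(\theta))_{C_2}.
\]
Take for $v$ another function $u_1^{h'}(\theta')$ and use Step~2. This shows that
$u_1^h(\theta)\mapsto u_2^h(\theta)$ extends to a unitary operator
$R:L^2_{|r_1|}(C_1)\to L^2_{|r_2|}(C_2)$. For general $v$ the same identity gives
\begin{equation}\label{R}
(Wv)|_{C_2}=R(v|_{C_1}),\qquad v\in\cH_1 .
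\end{equation}
If $v$ vanishes outside $C_1$, then $[Wu,Wv]_2=(u,v)_{C_1}=(Wu,Rv)_{C_2}$ for all
$u\in\cH_1$. So in this case $Wv$ is $Rv$, extended by zero.

By Step~2, $R$ intertwines the operators of multiplication by
$\min\{d_j(\cdot,G'),\delta_0\}$. If $\Gamma$ is compact, put $F=\Gamma$.
Otherwise take a smaller disc $F\Subset G$ about the given point. For small
$\delta$ the sets
\[
\{x:d_j(x,F)=d_j(x,G)<\delta\}
\]
are then the cylinders $(0,\delta)\times\overline F$ in normal coordinates. In
both cases $R$ restricts to a unitary operator between the $L^2$-spaces of the
two copies of $Z=(0,\delta)\times F$, and it commutes with multiplication by
functions of $s$.

\smallskip
\emph{Step 4. $R$ does not depend on $s$.}
Fix a density $dy$ on $\Gamma$, write $|r_j|dx=m_j^2\,ds\,dy$, and put
$\hat u=m_ju$. Then $R$ becomes a unitary operator $\hat R$ in $L^2(Z,ds\,dy)$.
Let $u,v$ be $H^1$-functions supported in $[a,b]\times\overline F$, where
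$0<a<b<\delta$. By Lemma~\ref{normal}~(i),
\begin{equation}\label{comm}
\fa_j[su,v]-\fa_j[u,sv]
=\int\bigl(u\,\partial_s\bar v-\bar v\,\partial_su\bigr)m_j^2\,ds\,dy
=-2\int\partial_s\hat u\;\overline{\hat v}\,ds\,dy .
\end{equation}
On $C_0^\infty(Z)$ we have $W=R$, so $W$ preserves the left-hand side of
\eqref{comm}. Since $\hat R\,C_0^\infty(Z)$ is dense,
\[
\partial_s\hat R\hat u=\hat R\,\partial_s\hat u,\qquad\hat u\in C_0^\infty(Z).
\]
Take $\hat u=\chi(s)k(y)$. As $\hat R$ commutes with $\chi$ and $\chi'$, the
function $\hat R(1\otimes k)$ is independent of $s$. Thus $\hat R=I\otimes R_0$
with an isometry $R_0$ of $L^2(F)$. By \eqref{R},
\begin{equation}\label{slice}
(m_2\,Wu)(s,\cdot)=R_0\bigl((m_1u)(s,\cdot)\bigr)\qquad
\text{for }u\in\cH_1\text{ and a.e.\ }s\in(0,\delta).
\end{equation}

\smallskip
\emph{Step 5. $R_0$ is the identity.}
Write $m_j=s^{\beta_j}\omega_j$ as in Lemma~\ref{normal}, and let $s\to0$ in
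\eqref{slice}. The restrictions of $u$ and $Wu$ to the level sets of $s$ converge
in $L^2(F)$ to their traces on $\Gamma$. These traces can be computed from the
inner side, where $Wu=u/\kappa$. Comparing norms for a function $u$ with nonzero
trace on $F$ gives $\beta_1=\beta_2$. So the orders $\alpha$ agree, and
\[
R_0\bigl(\omega_1(0,\cdot)\,u|_F\bigr)=\omega_2(0,\cdot)\,\kappa^{-1}u|_F,\qquad
u\in C_0^\infty(M_1).
\]
Thus the isometry $R_0$ is multiplication by a positive function. Therefore
$R_0=I$, and $\kappa=\omega_2/\omega_1$ on $F$. Now \eqref{slice} is
\eqref{matched} on $Z$, with $\Phi(s,y)=(s,y)$ and $\kappa=\omega_2/\omega_1$.
Both are smooth up to $\Gamma$ by Lemma~\ref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to derive (iii) from (ii). Put $V_2=\Phi(V_1)$.

\smallskip
\emph{Each $V_j$ is a union of components of $M_j\setminus\Sigma_j$.}
Otherwise, by symmetry, we may assume that there is a smooth curve
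$\gamma:[0,1]\to M_1\setminus\Sigma_1$ with $\gamma([0,1))\subset V_1$ and
$\gamma(1)\notin V_1$. By Lemma~\ref{maximal} the curve $\Phi\gamma$ has finite
length, and $\varrho_2$ is bounded away from zero on it. By (II) it lies in a
compact subset of $M_2\setminus\Sigma_2$. Choose $\delta>0$ below the injectivity
radii along both curves, and let $t<1$. Apply Lemma~\ref{collar} to arbitrarily
small balls about $\gamma(t)$ and $\Phi\gamma(t)$. It shows that the ball of
radius $\delta$ about $\gamma(t)$ is contained in $V_1$. For $t$ near $1$ this
ball contains $\gamma(1)$, a contradiction.

\smallskip
\emph{$\Phi$ and $\kappa$ extend to the closure of each component.}
Let $D_1$ be a component of $V_1$, and let $D_2=\Phi(D_1)$. Consider a normal line
$s\mapsto(s,y)$ in $D_1$. Its image is a unit speed geodesic on which
$\varrho_2=s$. By (II) the image is relatively compact, so it enters a normal
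coordinate patch of $\Sigma_2$ as $s\to0$. There it follows a gradient line of
$\varrho_2$. Hence
\[
\Phi(s,y)=(s,\varphi(y))\qquad\text{for small }s,
\]
locally uniformly in $y$. Fixing $s$ shows that
$\varphi:\partial D_1\to\partial D_2$ is a local diffeomorphism, and by symmetry
it is bijective.

Identify the boundaries and their densities by $\varphi$. The second part of
\eqref{matched} gives $\kappa=s^{\beta_2-\beta_1}\omega_2/\omega_1$. If
$\beta_2>\beta_1$ on some boundary component, the first part of \eqref{matched}
forces every $u\in\cH_1$ to have zero trace there, which is false. The case
$\beta_2<\beta_1$ is excluded in the same way. So $\beta_1=\beta_2$. By
Lemma~\ref{normal}~(ii), $\Phi$ extends to a diffeomorphism
$\overline{D_1}\to\overline{D_2}$, and $\kappa$ extends to a smooth positive
function.

\smallskip
\emph{Conclusion.}
Lemma~\ref{collar} now applies to $D_1$ and $D_2$. It shows that $V_1$ meets, and
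hence contains, every component of $M_1\setminus\Sigma_1$ adjacent to $D_1$. It
also shows that the boundary values of $\Phi$ and $\kappa$ from the two sides
agree. Since $U\subset V_1$ and $M_1$ is connected, $V_1=M_1\setminus\Sigma_1$.
By symmetry $V_2=M_2\setminus\Sigma_2$. Thus $\Phi$ is a homeomorphism of $M_1$
onto $M_2$, and $\Phi$ and $\kappa$ have the required smoothness.

By the second part of \eqref{matched}, $S$ is unitary and $SJ_2=J_1S$. By the
first part, $S=W^{-1}$ on $\cH_2$. So $S$ carries the closed form of $A_2$ onto
that of $A_1$, and $SA_2=A_1S$.
\end{proof}

\section{Examples}

We apply Theorem~\ref{main} to two classes of operators and then indicate its
limits.

\subsection{Indefinite Schr\"odinger operators on $\dR^n$}
Let $M_1=M_2=\dR^n$ and $p_1=p_2=I$. This includes the operators
\[
\sgn(x_n)\,(-\Delta+q),\qquad q\text{ smooth},\quad\inf q>0,
\]
the analogues in several variables of the examples in \cite{BMT}. It also
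includes periodic media with inclusions of negative weight. Let
$U\subset\dR^n$ be an open set on which $r_1,r_2>0$. Then statement (i) of
Theorem~\ref{main} implies
\[
r_1=r_2\qquad\text{and}\qquad q_1=q_2\qquad\text{a.e.\ on }\dR^n .
\]
Indeed, $\Phi$ is conformal, and hence analytic, on each component of
$\dR^n\setminus\Sigma_1$. So it is the identity on the components that meet $U$.
Suppose that it is the identity on one side of a component of $\Sigma_1$. On the
other side it is conformal, fixes that hypersurface pointwise and preserves the
side. It is therefore the identity there too, by Liouville's theorem if $n\ge3$
and by the identity theorem for holomorphic functions if $n=2$. Thus
$\Phi=\mathrm{id}$, and $\Phi^*g_2=g_1$ gives $r_1=r_2$. Then $\kappa=1$ by
\eqref{matched}, and $q_1=q_2$ follows.

\subsection{Smooth weights on closed manifolds}
Let $(M,h)$ be a closed connected Riemannian manifold, and consider
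\[
(-\Delta_h+1)u=\lambda\,r\,u,
\]
where $r$ is smooth and has $0$ as a regular value. This is the generic case for
smooth weights. Conditions (I) and (II) hold with $\alpha=1$, and \eqref{wave} is
of Tricomi type. The spectrum consists of eigenvalues $\lambda_k$. If the
eigenfunctions are orthogonal and normalized by
$[\phi_k,\phi_k]=\sgn\lambda_k$, then
\[
\mu_f=\sum_k|\lambda_k|\,\bigl|[f,\phi_k]\bigr|^2\,\delta_{\lambda_k}.
\]
Suppose that the density $r\,dx$ is known on an open set $U\subset M_+$. Then
\emph{all but finitely many of the positive eigenvalues, together with the
restrictions of their eigenfunctions to $U$, determine $M$, the zero set of $r$,
the sign of $r$ and the metric $|r|h$.} They also determine all negative
eigenvalues.

\subsection{The role of the hypotheses}
The half-line in Theorem~\ref{main} has to match the sign of $r$ on $U$. If $r>0$
everywhere, the spectral function vanishes on $(-\infty,0)$ and says nothing
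about $M$. Completeness cannot be omitted either: deleting a point of
$M\setminus(\Sigma\cup\overline U)$ changes the manifold but not $\cH$.

The smoothness of $\Sigma$ is a restriction of the method. The proof crosses one
layer of constant sign at a time. It does not cover turning sets at which
infinitely many layers accumulate, or weights that vanish on an open set.

\begin{thebibliography}{99}

\bibitem{Be} J.~Behrndt, Spectral theory of elliptic differential operators with
indefinite weights, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 21--38.

\bibitem{BMT} J.~Behrndt, R.~M\"ows, C.~Trunk, Eigenvalue estimates for singular
left-definite Sturm-Liouville operators, arXiv:1012.4195.

\bibitem{B1} M.~I.~Belishev, Inverse spectral indefinite problem for the equation
$y''+\lambda p(x)y=0$ on an interval, Funct. Anal. Appl. 21 (1987), 146--148.

\bibitem{B2} M.~I.~Belishev, An approach to multidimensional inverse problems for
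the wave equation, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.

\bibitem{BK} M.~I.~Belishev, Ya.~V.~Kurylev, To the reconstruction of a
Riemannian manifold via its spectral data (BC-method), Comm. Partial Differential
Equations 17 (1992), 767--804.

\bibitem{BBW} C.~Bennewitz, B.~M.~Brown, R.~Weikard, Inverse spectral and
scattering theory for the half-line left-definite Sturm-Liouville problem, SIAM
J. Math. Anal. 40 (2009), 2105--2131.

\bibitem{E} J.~Eckhardt, Direct and inverse spectral theory of singular
left-definite Sturm-Liouville operators, J. Differential Equations 253 (2012),
604--634.

\bibitem{EK} J.~Eckhardt, A.~Kostenko, The inverse spectral problem for
indefinite strings, Invent. Math. 204 (2016), 939--977.

\bibitem{HLOS} T.~Helin, M.~Lassas, L.~Oksanen, T.~Saksala, Correlation based
passive imaging with a white noise source, J. Math. Pures Appl. 116 (2018),
132--160.

\bibitem{H} L.~H\"ormander, On the uniqueness of the Cauchy problem under partial
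analyticity assumptions, in: Geometrical Optics and Related Topics,
Birkh\"auser, Boston, 1997, 179--219.

\bibitem{I} H.~Isozaki, Some remarks on the multi-dimensional Borg-Levinson
theorem, J. Math. Kyoto Univ. 31 (1991), 743--753.

\bibitem{KK} A.~Katchalov, Ya.~Kurylev, Multidimensional inverse problem with
incomplete boundary spectral data, Comm. Partial Differential Equations 23
(1998), 55--95.

\bibitem{KKL} A.~Katchalov, Ya.~Kurylev, M.~Lassas, Inverse Boundary Spectral
Problems, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{KiK} A.~Kirpichnikova, Ya.~Kurylev, Inverse boundary spectral problem
for Riemannian polyhedra, arXiv:math/0701911.

\bibitem{LL} C.~Laurent, M.~L\'eautaud, Quantitative unique continuation for
operators with partially analytic coefficients. Application to approximate
control for waves, J. Eur. Math. Soc. 21 (2019), 957--1069.

\bibitem{O} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from
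one boundary patch, preprint, September 2026, github.com/openai/math.

\bibitem{RZ} L.~Robbiano, C.~Zuily, Uniqueness in the Cauchy problem for
operators with partially holomorphic coefficients, Invent. Math. 131 (1998),
493--539.

\bibitem{SS} T.~Saksala, A.~Shedlock, An inverse problem for symmetric hyperbolic
partial differential operators on complete Riemannian manifolds,
arXiv:2503.14676.

\bibitem{T} D.~Tataru, Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential
Equations 20 (1995), 855--884.

\end{thebibliography}

\end{document}
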